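\documentclass[oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{TheoremLetter}{Theorem}
\renewcommand{\theTheoremLetter}{\Alph{TheoremLetter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ind}{\mathbbm{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfh}{\mathbf{h}}

\begin{document}

\title[The restricted weak-type estimate for sparse operators]
{A short proof of the sharp restricted weak-type estimate for sparse operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Holmes Fay, Rey and \v{S}kreb for the
largest level set that a sparse operator can produce from a characteristic function.
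\end{abstract}
\maketitle

\section{Introduction}

This note concerns the distribution of the functions
\[
  \cA_\cS\ind_E=\sum_{J\in\cS}\frac{|E\cap J|}{|J|}\,\ind_J ,
\]
where $E\subseteq[0,1)$ is measurable and $\cS$ is a \emph{Carleson collection}
of dyadic subintervals of $[0,1)$, meaning that
\[
  \sum_{J\in\cS,\ J\subseteq I}|J|\le 2|I|
  \qquad\text{for every dyadic interval } I\subseteq[0,1).
\]
These are exactly the $\frac12$-sparse collections \cite[Lemma 6.3]{LN}, although
we will only use the condition above. Write
\[
  A(\cS)=\sum_{J\in\cS}|J| \qquad\text{and}\qquad
  V_\lambda(E,\cS)=|\{t\in[0,1):\,\cA_\cS\ind_E(t)\ge\lambda\}|.
\]
The Bellman function of the problem is defined on $[0,1]\times[0,2]\times\mathbb R$ by
\[
  \mathbb B(x,A,\lambda)
  =\sup\{V_\lambda(E,\cS):\ |E|=x,\ \cS\text{ Carleson},\ A(\cS)=A\}.
\]

Holmes Fay, Rey and \v{S}kreb computed $\mathbb B$ in \cite{HRS}. To state their
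answer, let $\Gamma_m$, for $m\ge0$, be the polygonal line in the
$(x,\lambda)$-plane which starts at the origin and then visits the points
\[
  F_k^m=\big(2^{-k},\ m-k+3-2^{-k}\big),\qquad k=m,m-1,\dots,0 .
\]
If $0<\lambda\le m+2$, then $\Gamma_m$ has exactly one point at height $\lambda$,
which we write as $(a_m(\lambda),\lambda)$. For fixed $\lambda>0$ the \emph{nodes}
$a_m(\lambda)$ decrease to $0$ as $m$ increases; see \eqref{e:nodes}.
Let $\bff(\cdot,\lambda)$ be the function on $[0,1]$ which vanishes at $0$, equals
$2^{-m}$ at $a_m(\lambda)$, is affine between consecutive nodes, and is constant
from the largest node on.

Set $\bfB=1$ for $\lambda\le0$. For $0<\lambda\le1$ set
\[
  \bfB(x,A,\lambda)=
  \begin{cases}
    \frac A2\,\bff\big(\frac{2x}A,\lambda\big)&\text{if }4x\le A\lambda,\\[3pt]
    \min\big\{1,\ A,\ \frac13\big(A+\frac{2x}\lambda\big)\big\}&\text{if }4x\ge A\lambda,
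  \end{cases}
\]
and for $\lambda>1$ set
\[
  \bfB(x,A,\lambda)=\tfrac A2\,\bff\big(\min\{1,\tfrac{2x}A\},\lambda\big).
\]
Throughout, an expression with the prefactor $A/2$ is read as $0$ when $A=0$.
The entries of the three-term minimum correspond to the regions
$\Sigma_0'$, $\Sigma_1$ and $\Sigma_0$ of \cite{HRS}.

\begin{TheoremLetter}[Holmes Fay, Rey and \v{S}kreb]\label{T:main}
We have $\mathbb B=\bfB$ on $[0,1]\times[0,2]\times\mathbb R$, and the supremum
defining $\mathbb B$ is attained at every point.
\end{TheoremLetter}

The hard part of the original proof is to check that $\bfB$ is concave in $(x,A)$
and obeys a \emph{jump inequality}. This is done in three stages. The strips between
the curves are cut into pieces of angular sectors, on which the jump inequality is
proved for $\bff$. The slopes of $\bff$ are computed and compared in three ranges
of $\lambda$. Finally, a case analysis carries the jump inequality from $\bff$
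to $\bfB$.

We avoid these computations by working from the recursion
\[
  \gamma_m(x)=\min\{1,x\}+\gamma_{m-1}(2x)
\]
for the concave functions $\gamma_m$ whose graphs are the curves $\Gamma_m$.
Running it one step backwards produces a curve $\Gamma_{-1}$ which absorbs the
special regions for $\lambda\le1$. The whole problem then reduces to one function
of $(x,\lambda)$, and the case analysis disappears. The recursion also shows that
a single number separates the relevant slopes of two consecutive curves
(Lemma \ref{L:key}). Concavity and the jump inequality each follow from this in a
few lines, and the value of that number is never needed.

Section \ref{S:2} contains one general principle for lower bounds and one for upper
bounds. In Section \ref{S:3} we construct extremizers and rewrite $\bfB$, and in
Section \ref{S:4} we finish the proof. No result from the literature is used.

Our argument remains a Bellman function argument in the tradition of
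\cite{Bu,NTV}, and it owes several ideas to \cite{HRS} besides the formula for
$\bfB$. These are the concatenation of examples, the separation of concavity from
the jump, and the use of homogeneity in $(x,A)$. The recursion is a functional form
of their observation that $(x,\lambda)\mapsto(\frac x2,\lambda+\frac x2)$ maps
each curve into the next.

Several neighbouring problems have been solved by the Bellman method. Rey and
Reznikov \cite{RR} treated general nonnegative functions and real Carleson
sequences. Holmes Fay, Pence, Small and Zhou \cite{HPSZ} treated general nonnegative
functions and Carleson collections; their description of the graph by a fan of
triangles includes an edge that plays the role of our $\Gamma_{-1}$. Aggarwal,
Hernandez, Holmes Fay and Mackenzie \cite{AHHM} treated $E=[0,1)$ with an arbitrary
Carleson constant. Tilings like the one in Proposition \ref{P:convex} appear in
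both \cite{RR} and \cite{AHHM}.

\section{The Bellman framework}\label{S:2}

For $\lambda>0$, let $K_\lambda$ be the set of triples $(x,A,v)$ for which there are
a set $E$ and a Carleson collection $\cS$ with $|E|=x$, $A(\cS)=A$ and
$V_\lambda(E,\cS)\ge v$. Lower bounds will come from the following fact.

\begin{proposition}\label{P:convex}
The set $K_\lambda$ is convex. If $(x,A,v)\in K_\lambda$ and $x\le x'\le1$, then
$(x',A,v)\in K_\lambda$.
\end{proposition}

\begin{proof}
For the second claim, enlarge $E$. For the first, take pairs $(E_1,\cS_1)$ and
$(E_2,\cS_2)$, and let $0<\theta<1$. Tile each of $[0,\theta)$ and $[\theta,1)$, up to
at most one point, by its maximal dyadic subintervals. Place a rescaled copy of the
first pair on every tile of $[0,\theta)$, and of the second pair on every tile of
$[\theta,1)$. A dyadic interval either lies in one tile or contains every tile that
it meets, so the resulting collection is Carleson. For the new pair, each of $|E|$,
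$A(\cS)$ and $V_\lambda(E,\cS)$ is the average of the two old values with weights
$\theta$ and $1-\theta$.
\end{proof}

For upper bounds we induct on the number of intervals in $\cS$.

\begin{theorem}\label{T:induction}
Let $h:[0,\infty)\times(0,\infty)\to[0,\infty)$ be nondecreasing in the first
variable and upper semicontinuous in the second. Suppose that
\begin{align}
  &h(2\lambda,\lambda)=2 &&\text{for }0<\lambda\le1, \tag{O}\label{e:O}\\
  &h(\cdot,\lambda)\text{ is concave} &&\text{for }\lambda>0, \tag{C}\label{e:C}\\
  &h(2x,\lambda-s)\le2h(x,\lambda)
     &&\text{for }0\le s\le\min\{1,x\}\text{ and }\lambda>s. \tag{J}\label{e:J}
\end{align}
Then for every set $E$ with $|E|=x$, every Carleson collection $\cS$ with
$A(\cS)=A$, and every $\lambda>0$,
\[
  V_\lambda(E,\cS)\le\Phi_\lambda(x,A):=\frac A2\,h\Big(\frac{2x}A,\lambda\Big).
\]
\end{theorem}

\begin{proof}
On $[0,\infty)^2$ we have
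\begin{equation}\label{e:super}
  \Phi_\lambda(x_1,A_1)+\Phi_\lambda(x_2,A_2)\le\Phi_\lambda(x_1+x_2,A_1+A_2).
\end{equation}
If $A_1,A_2>0$ this is \eqref{e:C} with weights $A_i/(A_1+A_2)$, and otherwise it
follows from the monotonicity of $h$. Since $\Phi_\lambda\ge0$, it follows that
$\Phi_\lambda$ is nondecreasing in both variables.

Suppose first that $\cS$ is finite. We induct on its cardinality, for all $E$ and
$\lambda>0$ at once. The empty collection has $V_\lambda=0$. Otherwise let $I$ be a
maximal interval of $\cS$, and split $\cS$ into the collection $\cS_1$ of intervals
contained in $I$ and the collection $\cS_2$ of intervals disjoint from $I$. If
$\cS_2$ is nonempty, apply the induction hypothesis and \eqref{e:super} to
\[
  V_\lambda(E,\cS)=V_\lambda(E\cap I,\cS_1)+V_\lambda(E\setminus I,\cS_2).
\]
If $\cS_2$ is empty, the Carleson condition gives $|I|\le A\le2|I|$, and hence
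\[
  s:=\frac{|E\cap I|}{|I|}\le\min\Big\{1,\frac{2x}A\Big\}
  \qquad\text{and}\qquad A(\cS\setminus\{I\})\le\frac A2 .
\]
When $\lambda\le s$ we have $\lambda\le1$ and $\lambda|I|\le x$, so \eqref{e:O} gives
\[
  V_\lambda(E,\cS)=|I|=\Phi_\lambda(\lambda|I|,|I|)\le\Phi_\lambda(x,A).
\]
When $\lambda>s$, the induction hypothesis and \eqref{e:J} give
\[
  V_\lambda(E,\cS)=V_{\lambda-s}(E,\cS\setminus\{I\})
  \le\Phi_{\lambda-s}\Big(x,\frac A2\Big)
  =\frac A4\,h\Big(\frac{4x}A,\lambda-s\Big)\le\Phi_\lambda(x,A).
\]

If $\cS$ is infinite, write it as an increasing union of finite collections
$\cS^{(N)}$. For $0<\mu<\lambda$, the set $\{\cA_\cS\ind_E\ge\lambda\}$ lies in the
increasing union of the sets $\{\cA_{\cS^{(N)}}\ind_E\ge\mu\}$. Thus
$V_\lambda(E,\cS)\le\Phi_\mu(x,A)$. Let $\mu\uparrow\lambda$ and use upper
semicontinuity.
\end{proof}

\section{Constructing the extremizers and the candidate}\label{S:3}

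\subsection{The curves}

For $m\ge-1$ and $x\ge0$ define
\begin{equation}\label{e:gamma}
  \gamma_m(x)=\min\{1,2^mx\}+\sum_{j=0}^m\min\{1,2^jx\},
\end{equation}
so that $\gamma_{-1}(x)=\min\{1,x/2\}$ and
\begin{equation}\label{e:rec}
  \gamma_m(x)=\min\{1,x\}+\gamma_{m-1}(2x)\qquad\text{for }m\ge0.
\end{equation}
Each $\gamma_m$ is concave and piecewise linear. It increases strictly from
$\gamma_m(0)=0$ until it reaches the value $m+2$, and is constant afterwards.
Let $a_m$ be the inverse of its strictly increasing part. This is a continuous
increasing function on $[0,m+2]$. For example, $a_{-1}(\lambda)=2\lambda$ and
$a_0(\lambda)=\lambda/2$.

For $m\ge0$, the corners of $\gamma_m$ are at $x=2^{-k}$ with $0\le k\le m$, where
$\gamma_m=m-k+3-2^{-k}$. So the graph of $\gamma_m$ over $[0,1]$ is $\Gamma_m$,
the function $a_m$ is the one from the introduction, and $a_m\le1$.

Finally, if $m\ge-1$ and $0<\lambda\le m+2$, then \eqref{e:rec} gives
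$\gamma_{m+1}(a_m(\lambda)/2)>\lambda$. Therefore
\begin{equation}\label{e:nodes}
  0<2a_{m+1}(\lambda)<a_m(\lambda).
\end{equation}

\subsection{The extremizers}

The sum \eqref{e:gamma} is the value of a sparse operator at the bottom of a chain
of intervals. This gives the lower bound.

\begin{proposition}\label{P:lower}
For $\lambda>0$ and $(x,A)\in[0,1]\times[0,2]$ we have
$(x,A,\bfB(x,A,\lambda))\in K_\lambda$.
\end{proposition}

\begin{proof}
Let $I_j=[0,2^{-j})$. For $m\ge0$, let $\cS$ consist of $I_0,\dots,I_m$ and the two
halves of $I_m$. For $j\le m$, the members of $\cS$ inside $I_j$ have total length
$2|I_j|$, and any other dyadic interval contains at most one member. So $\cS$ is
Carleson and $A(\cS)=2$. Given $x\in[0,1]$, take $E=[0,x)$ if $x\ge2^{-m}$, and
otherwise let $E$ consist of a set of measure $x/2$ in each half of $I_m$. The
density of $E$ is $\min\{1,2^jx\}$ in $I_j$ for $j\le m$, and $\min\{1,2^mx\}$ in each
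half of $I_m$. Hence $\cA_\cS\ind_E=\gamma_m(x)$ on $I_m$, and so
\[
  (a_m(\lambda),2,2^{-m})\in K_\lambda
  \qquad\text{whenever }m\ge0\text{ and }\lambda\le m+2 .
\]
Taking $E=\emptyset$ shows that $(0,2,0)$ and $(0,0,0)$ also lie in $K_\lambda$.

By Proposition \ref{P:convex}, $K_\lambda$ contains $(\xi,2,\bff(\xi,\lambda))$ for
every $\xi\in[0,1]$, together with the segment joining this point to the origin.
Choosing $\xi=\min\{1,2x/A\}$ and increasing the first coordinate if necessary, we get
\[
  \Big(x,\ A,\ \tfrac A2\,\bff\big(\min\{1,\tfrac{2x}A\},\lambda\big)\Big)\in K_\lambda .
\]

It remains to treat $\lambda\le1$ and $4x\ge A\lambda$. This region is the union of
three convex polygons on which $\bfB$ is affine, one for each term of the minimum,
so it suffices to check their vertices. At $(0,0)$ and $(1,0)$ we have $\bfB=0$.
At $(\frac\lambda2,2)$ and $(1,2)$ we have $\bfB=1$, which is achieved by the example
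with $m=0$. At $(\lambda,1)$ and $(1,1)$ we again have $\bfB=1$, which is achieved
by $\cS=\{[0,1)\}$.
\end{proof}

\subsection{One formula for $\bfB$}

For $\lambda>0$, define $\bfh(\cdot,\lambda)$ on $[0,\infty)$ in the same way as
$\bff(\cdot,\lambda)$, but with the index $m=-1$ allowed. Thus it vanishes at $0$,
equals $2^{-m}$ at $a_m(\lambda)$ for every $m\ge-1$ with $\lambda\le m+2$, is affine
between consecutive nodes, and is constant from the largest node on. It is
continuous and nondecreasing, with values in $[0,2]$.

If $\lambda>1$ there is no new node, so $\bfh(x,\lambda)=\bff(\min\{1,x\},\lambda)$.
If $\lambda\le1$ there is one new node, $a_{-1}(\lambda)=2\lambda$, and the value there
is $2$. Hence $\bfh$ satisfies \eqref{e:O}. In this case $\bfh=\bff$ for
$x\le\lambda/2$, while $\bfh(x,\lambda)=\min\{2,\frac23(1+\frac x\lambda)\}$ for
$x\ge\lambda/2$. Since $\bff\le1$, in both cases we obtain
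\begin{equation}\label{e:one}
  \bfB(x,A,\lambda)=\min\Big\{1,\ \frac A2\,\bfh\Big(\frac{2x}A,\lambda\Big)\Big\}
  \qquad\text{for }\lambda>0 .
\end{equation}

We will use the definition of $\bfh$ in the following form. Every $y\in(0,2]$ can be
written as $y=\theta2^{-m}+(1-\theta)2^{-m-1}$ with $m\ge-1$ and $0<\theta\le1$, and then
\begin{equation}\label{e:level}
  \bfh(x,\lambda)\ge y
  \quad\Longleftrightarrow\quad
  \lambda\le m+2\ \text{ and }\ x\ge\theta a_m(\lambda)+(1-\theta)a_{m+1}(\lambda).
\end{equation}
(If $\lambda>m+2$, then $\bfh(\cdot,\lambda)\le2^{-m-1}<y$.) The right-hand side is a
closed condition on $\lambda\in(0,\infty)$, so $\bfh$ is upper semicontinuous in
$\lambda$.

\section{Verifying concavity and the jump inequality}\label{S:4}

To apply Theorem \ref{T:induction} to $\bfh$ we still need \eqref{e:C} and
\eqref{e:J}. Both come from the next lemma.

\subsection{Comparing consecutive curves}

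\begin{lemma}\label{L:key}
Let $m\ge0$ and $0<\lambda\le m+2$, and put $p=a_m(\lambda)$ and $q=a_{m+1}(\lambda)$.
There is a number $\sigma>0$ such that
\begin{align}
  a_{m-1}(\lambda-z)-2p&\ge\frac{p-z}\sigma
    &&\text{if }z<p\text{ and }\lambda-z\le m+1,\label{e:right}\\
  |a_m(\lambda-z)-2q|&\le\frac{|q-z|}\sigma
    &&\text{if }0\le z\le\lambda.\label{e:left}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{e:nodes} we have $0<2q<p\le1$, so \eqref{e:rec} gives
\[
  \gamma_{m-1}(2p)=\lambda-p\qquad\text{and}\qquad\gamma_m(2q)=\lambda-q .
\]
Let $\sigma>0$ be the left derivative of $\gamma_m$ at $p$. By concavity, the slopes
of $\gamma_m$ are at least $\sigma$ on $[0,p]$ and at most $\sigma$ on $[p,\infty)$.
By \eqref{e:rec} we have $\gamma_{m-1}'(2x)\le\gamma_m'(x)$ away from the corners, so
the slopes of $\gamma_{m-1}$ are at most $\sigma$ on $[2p,\infty)$.

For \eqref{e:right}, let $u=a_{m-1}(\lambda-z)$. Then
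$\gamma_{m-1}(u)-\gamma_{m-1}(2p)=p-z>0$, so $u>2p$ and $p-z\le\sigma(u-2p)$.
For \eqref{e:left}, let $u=a_m(\lambda-z)$. Both $u$ and $2q$ lie in $[0,p]$, so
$|q-z|=|\gamma_m(u)-\gamma_m(2q)|\ge\sigma|u-2q|$.
\end{proof}

\subsection{Concavity}

\begin{proposition}\label{P:C}
The function $\bfh$ satisfies \eqref{e:C}.
\end{proposition}

\begin{proof}
It suffices to show that the slope of $\bfh(\cdot,\lambda)$ does not increase at any
node. At the largest node it drops to $0$. Any other node $p=a_m(\lambda)$ has
$m\ge0$ and $\lambda\le m+1$, and its neighbours are $q=a_{m+1}(\lambda)$ and
$r=a_{m-1}(\lambda)$. Lemma \ref{L:key} with $z=0$ gives
\[
  r-2p\ge\frac p\sigma\ge\frac q\sigma\ge p-2q,
  \qquad\text{so that}\qquad r-p\ge2(p-q).
\]
Thus the slope $2^{-m}/(r-p)$ to the right of $p$ is at most the slope
$2^{-m-1}/(p-q)$ to its left.
\end{proof}

\subsection{The jump inequality}

\begin{proposition}\label{P:J}
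The function $\bfh$ satisfies \eqref{e:J}.
\end{proposition}

\begin{proof}
Let $0\le s\le\min\{1,x\}$ and $\lambda>s$, and suppose that
$y:=\frac12\bfh(2x,\lambda-s)>\bfh(x,\lambda)$. Then $0<y\le1$, so
$y=\theta2^{-m}+(1-\theta)2^{-m-1}$ with $m\ge0$ and $0<\theta\le1$.
Applying \eqref{e:level} to $\bfh(2x,\lambda-s)\ge2y$, we find that
$\lambda-s\le m+1$ and
\begin{equation}\label{e:mix}
  2x\ge\theta a_{m-1}(\lambda-s)+(1-\theta)a_m(\lambda-s).
\end{equation}
In particular $\lambda\le m+2$, and we may take $p$, $q$ and $\sigma$ from
Lemma \ref{L:key}. Put $z=\theta p+(1-\theta)q$, and note that
$q\le z\le p\le\gamma_m(p)=\lambda$. Since $\bfh(x,\lambda)<y$, \eqref{e:level} gives
$x<z$, and hence $s<z$. Using \eqref{e:right} at $s$ and \eqref{e:left} at $z$, we get
\[
  a_{m-1}(\lambda-s)\ge2p+\frac{p-z}\sigma
  \qquad\text{and}\qquad
  a_m(\lambda-s)\ge a_m(\lambda-z)\ge2q+\frac{q-z}\sigma .
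\]
Insert these bounds in \eqref{e:mix}. The terms containing $\sigma$ cancel by the
definition of $z$, leaving $2x\ge2z$. This contradicts $x<z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\lambda>0$. By Section \ref{S:3} and Propositions \ref{P:C} and \ref{P:J}, the
function $\bfh$ satisfies the hypotheses of Theorem \ref{T:induction}. Together with
$V_\lambda\le1$ and \eqref{e:one}, that theorem gives $\mathbb B\le\bfB$. For every
$(x,A)$, Proposition \ref{P:lower} supplies a pair $(E,\cS)$ with $|E|=x$ and
$A(\cS)=A$ which attains this bound. In particular such pairs exist for every
$(x,A)$, and when $\lambda\le0$ each of them has $V_\lambda=1=\bfB$.
\end{proof}

\end{document}
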